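\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bX}{{\overline X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\p}{\partial}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title{Balanced multiples and the polar divisor of a K\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Arezzo, Loi and Zuddas on K\"ahler metrics with
infinitely many balanced multiples, in every dimension and every polarization,
for the metrics whose polar divisor has simple normal crossings. Such a metric
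is a product of Fubini--Study metrics. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge1$, and
$(L,h)$ a Hermitian holomorphic line bundle whose Chern form $\omega$ is a
K\"ahler form. For an $L^2$-orthonormal basis $\{s_i\}$ of $H^0(X,L^k)$ put
$$\rho_k=\sum_i|s_i|^2_{h^k}.$$
The multiple $k\omega$ is called balanced if $\rho_k$ is a positive constant.
This is the condition by which Donaldson \cite{donaldson} approximated metrics
of constant scalar curvature. When all multiples are balanced, one has a regular
quantization in the sense of Cahen, Gutt and Rawnsley \cite{CGR}.

Invariant integral metrics on flag manifolds have this property, and whether
there are any others is an old question, see \cite{AL}. Arezzo, Loi and Zuddas
\cite{ALZ} conjectured that a metric with infinitely many balanced multiples is
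homogeneous. They proved finiteness of the set of balanced multiples for
K\"ahler--Einstein manifolds of non-positive scalar curvature, for
non-homogeneous toric K\"ahler--Einstein manifolds of dimension at most four,
and for the Arezzo--Pacard metrics on blow-ups.

Recall that a balanced metric is projectively induced. If $m\omega$ is balanced
and $\bX$ denotes the conjugate manifold, then
$$F(x,\bar y)=\rho_m^{-1}\sum_i s_i(x)\overline{s_i(y)}$$
is a holomorphic section of $L^m\boxtimes\overline L^m$ over $X\times\bX$ which
restricts to $h^{-m}$ on the diagonal. We call
$$D=\frac1m\,\mathrm{div}\,F=a_1D_1+\cdots+a_rD_r$$
the \emph{polar divisor} of $\omega$. Here the $D_j$ are its irreducible
components and the $a_j$ are positive rational numbers. It does not depend on
$m$, does not meet the diagonal, and is invariant under
$(x,\bar y)\mapsto(y,\bar x)$. For $q\in\bX$ we write $D_{j,q}$ for the divisor
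cut by $D_j$ on $X\times\{q\}$.

Let $(p,q)$ be a point of $D$, let $D_1,\dots,D_\ell$ be the components through
it, and let $f_j(z,w)$ be local equations for them. Suppose that at $(p,q)$ the
covectors $\p_zf_1,\dots,\p_zf_\ell$ are linearly independent, and that so are
$\p_wf_1,\dots,\p_wf_\ell$. Restricting $\p_z\p_wf_j$ to the product of their
common kernels, we get bilinear forms $B_1,\dots,B_\ell$ on
$\C^{n-\ell}\times\C^{n-\ell}$. We say that $(p,q)$ is a \emph{non-degenerate
crossing} if some linear combination of the $B_j$ is non-degenerate. For
$\ell=n$ this last condition is empty, and for $\ell=1$ it is the
non-degeneracy of the Levi form. Our result is the following.

\begin{theorem}\label{main}
Suppose that infinitely many multiples of $\omega$ are balanced. Then the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] $(X,\omega)$ is holomorphically isometric to a product of projective
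spaces with multiples of the Fubini--Study metrics.
\item[(b)] For all $q$ in a non-empty Zariski open subset of $\bX$, the divisors
$D_{1,q},\dots,D_{r,q}$ are smooth and meet transversally.
\item[(c)] $D$ has at least one non-degenerate crossing.
\end{enumerate}
The number of factors in {\rm(a)} is the number of components of $D$ through
any non-degenerate crossing.
\end{theorem}

No symmetry, no Einstein condition and no restriction on the K\"ahler class is
assumed, and (c) concerns a single point of $X\times\bX$. For example, we obtain
the following statement, which applies to blow-ups of $\PP^n$ along arbitrary
smooth centers.

\begin{corollary}\label{cor}
Let $\pi:X\to\PP^n$ be a surjective holomorphic map, $\psi:X\to\PP^N$ any
holomorphic map, and $a>0$, $b\ge0$. If the K\"ahler form
$\omega=a\,\pi^*\FS+b\,\psi^*\FS$ has infinitely many balanced multiples, then
$X\cong\PP^n$ and $\omega$ is a multiple of a Fubini--Study form.
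\end{corollary}

Theorem \ref{main} falls short of the full conjecture. It shows that a
counterexample would have no non-degenerate crossing. The same is true of every
flag manifold which is not a product of projective spaces, and we have not been
able to treat the singularities of $D$ which occur there.

The closest earlier work concerns the parallel problem for projectively induced
K\"ahler--Einstein metrics, solved for compact surfaces by Caib\u ar and Loi
\cite{CL} and for compact threefolds by Lee \cite{lee}. Lee rescales the
polarized potential with weights at a point of the polar divisor, and finds
suitable points by following Bochner coordinates to infinity. These coordinates
had been used by Hulin \cite{hulin}. We use both devices, and the first half of
the proof of Lemma \ref{exist} is a counterpart of Lemma 3.1 of \cite{lee}.
Lee's conclusion rests on a concavity property which needs the Einstein
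equation. In its place we use a comparison of volumes. The rescaled limit
determines the Hilbert polynomial of $L$ up to a factor, and the factor is fixed
by $\chi(\OO_X)=1$. The resulting value of $L^n$ is the smallest one allowed by
the crossing, and it is attained only by a product of projective spaces.

Throughout this paper $h=e^{-\varphi}$ in a local frame,
$\omega=\frac{\sqrt{-1}}{2\pi}\p\bar\p\varphi$, $d\mu=\omega^n/n!$,
$V=\int_Xd\mu=L^n/n!$ and $P(k)=\chi(X,L^k)$.

\section{Balanced multiples and the Laplace integral}

From now on we assume that infinitely many multiples of $\omega$ are balanced.
We fix one of them, $m\omega$, with $L^m$ very ample, and put
$\Phi=\frac1m\log F$. Calabi's diastasis with center $y$ is
$$\delta_y(x)=-\frac1m\log\frac{|F(x,\bar y)|^2}{F(x,\bar x)F(y,\bar y)}
\ \in[0,\infty].$$
It vanishes only at $x=y$. Consider
$$I_y(k)=\int_Xe^{-k\delta_y}\,d\mu .$$
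If $k\omega$ is balanced, the Bergman kernel of $L^k$ is $\rho_kF^{k/m}$, as one
sees on the diagonal. The reproducing property then gives $I_y(k)=1/\rho_k$.
Since $\rho_kV=\dim H^0(X,L^k)$, we have
\begin{equation}\label{IP}
I_y(k)=V/P(k)
\end{equation}
for every $y$ and for infinitely many positive integers $k$.

\begin{lemma}\label{chi}
The identity \eqref{IP} holds for all real $k\ge0$. In particular $P(0)=1$.
\end{lemma}

\begin{proof}
Put $G(\tau)=\mu(\{\delta_y\le\tau\})$, and let $G_0$ be the inverse Laplace
transform of $V/(kP(k))$, which is an exponential polynomial. For large $k$ we
have
\begin{equation}\label{diff}
I_y(k)-\frac V{P(k)}=k\int_0^\infty e^{-k\tau}\bigl(G(\tau)-G_0(\tau)\bigr)d\tau .
\end{equation}
The function $e^{-m\delta_y}$ and the volume form $d\mu$ are real analytic on
the compact manifold $X$. The integral of a globally subanalytic function
depending on parameters is a polynomial in globally subanalytic functions of the
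parameters and their logarithms (\cite{CLR}, \cite{CM}). Hence the restriction
of $G-G_0$ to a bounded interval is definable in the structure
$\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. So any bounded interval
is a finite union of points and intervals on each of which $G-G_0$ is positive,
negative or zero.

Suppose that $G-G_0$ is not zero almost everywhere. Then there are $\tau_0\ge0$
and $\varepsilon>0$ such that it vanishes almost everywhere on $[0,\tau_0]$ and
has a strict constant sign on $(\tau_0,\tau_0+\varepsilon)$. This interval
contributes at least $ce^{-k(\tau_0+\varepsilon/2)}$, $c>0$, in absolute value
to the integral in \eqref{diff}. The rest contributes
$O(e^{-k(\tau_0+\varepsilon)})$. Thus \eqref{diff} is non-zero for all large
$k$, contrary to \eqref{IP}.

Therefore $I_y(k)P(k)=V$ for all large real $k$. The function $I_y$ is
holomorphic for $\mathrm{Re}\,k>0$ and tends to $V$ as $k\downarrow0$. The lemma
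follows.
\end{proof}

By Laplace's method there is an asymptotic expansion
$$I_y(k)\sim k^{-n}\sum_{\nu\ge0}c_\nu(y)k^{-\nu},$$
see \cite{englis}, \cite{loi}. The Taylor series of $\delta_y$ at $y$ consists
of the mixed terms of that of $\varphi$. Hence $c_\nu$ is a universal polynomial
in $\det(\varphi_{i\bar j})^{-1}$ and the derivatives
$\p^\alpha\bar\p^\beta\varphi$ with $|\alpha|,|\beta|\ge1$.

Let $\Psi(z,w)$ be any holomorphic function with $\det(\p_z\p_w\Psi)\ne0$.
Replacing $\p^\alpha\bar\p^\beta\varphi$ by $\p_z^\alpha\p_w^\beta\Psi$ in these
polynomials, we get holomorphic functions $c_\nu[\Psi]$ and a formal series
$$\I[\Psi]=k^{-n}\sum_{\nu\ge0}c_\nu[\Psi]k^{-\nu}.$$
This series is invariant under independent changes of the coordinates $z$ and
$w$. Indeed, for each $\nu$ the invariance is a rational identity in finite jets
of $\Psi$ and of the two changes. It holds when $\Psi$ is the polarization of a
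K\"ahler potential and the two changes are conjugate to each other, and such
jets are Zariski dense.

\begin{lemma}\label{const}
At every point of $(X\times\bX)\setminus D$ where $\det(\p_z\p_w\Phi)\ne0$, we
have $\I[\Phi]=V/P(k)$ as series in $1/k$.
\end{lemma}

\begin{proof}
These points form a connected open set containing the diagonal. The functions
$c_\nu[\Phi]$ are single-valued and holomorphic there. On the diagonal, which is
maximally totally real, they are the constants given by \eqref{IP}.
\end{proof}

Next we compute $\I$ for the model of a crossing. Write $z=(z_1,\dots,z_\ell,z')$
with $z'\in\C^{n-\ell}$, and similarly for $w$. Given non-zero numbers
$a_1,\dots,a_\ell$ and bilinear forms $B_1,\dots,B_\ell$, put
\begin{equation}\label{model}
\Phi_0(z,w)=\sum_{j=1}^\ell a_j\log\bigl(z_j+w_j+B_j(z',w')\bigr)
\end{equation}
and
$$\Delta(\eta)=\det\Bigl(\sum_{j=1}^\ell\eta_jB_j\Bigr)
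=\sum_{|\alpha|=n-\ell}\Delta_\alpha\eta^\alpha,
\qquad\theta_\alpha(\eta)=\frac{\Delta_\alpha\eta^\alpha}{\Delta(\eta)} .$$
We assume $\Delta\not\equiv0$, with the convention $\Delta=1$ if $\ell=n$. Put
also
$$p_\alpha(k)=\prod_{j=1}^\ell\prod_{i=1}^{\alpha_j+1}\Bigl(k+\frac i{a_j}\Bigr).$$
For $t\in(\C^*)^\ell$ let $o_t$ be the point $z_j=t_j$, $z'=0$, $w=0$, and set
$\eta_j=a_j/t_j$. At $o_t$ the matrix $\p_z\p_w\Phi_0$ is block diagonal, with
blocks $\mathrm{diag}(-a_j/t_j^2)$ and $\sum\eta_jB_j$. So it is invertible when
$\Delta(\eta)\ne0$.

\begin{lemma}\label{siegel}
If $\Delta(\eta)\ne0$, then
\begin{equation}\label{Imodel}
\I[\Phi_0](o_t)=\sum_{\Delta_\alpha\ne0}\frac{T_\alpha(k)}{p_\alpha(k)},
\end{equation}
where the $T_\alpha$ are formal power series in $1/k$ such that
$\sum_\alpha T_\alpha=1$ and $T_\alpha=\theta_\alpha(\eta)+O(1/k)$.
\end{lemma}

\begin{proof}
Let $M_b(1/s)$ be the $b$-th central moment of the gamma distribution with mean
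$1$ and shape parameter $s$. It is a polynomial in $1/s$ divisible by
$(1/s)^{\lceil b/2\rceil}$. Define
\begin{equation}\label{T}
T_\alpha=\sum_\beta\frac{\eta^\beta\p^\beta\theta_\alpha(\eta)}{\beta!}
\prod_{j=1}^\ell M_{\beta_j}\Bigl(-\frac1{ka_j}\Bigr).
\end{equation}
These series have the two stated properties because $\sum\theta_\alpha=1$, and
$T_\alpha=0$ if $\Delta_\alpha=0$. Each coefficient on either side of
\eqref{Imodel} is a rational function of $(a,t,B)$. It is therefore enough to
prove \eqref{Imodel} on the Zariski dense set where $a_j=-\gamma_j<0$, $t_j>0$,
and $H_j=-B_j$ is a positive definite Hermitian matrix.

In that case $\Phi_0$ is the polarization of $\varphi_0=-\sum\gamma_j\log x_j$
on the Siegel domain
$$x_j:=z_j+\bar z_j-H_j(z',\bar z')>0,\qquad j=1,\dots,\ell.$$
A translation of $(z_j,w_j)$ preserving $\Phi_0$ takes $o_t$ to the diagonal
point over $y=(t/2,0)$. Write
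$\det(\sum\xi_jH_j)=\Delta^+(\xi)=\sum\Delta^+_\alpha\xi^\alpha$. Then
$\Delta^+=(-1)^{n-\ell}\Delta$, and the mixed discriminants $\Delta_\alpha^+$
are non-negative. Put $s_j=k\gamma_j$. With $d\lambda$ the Lebesgue measure, we
have
$$d\mu=\pi^{-n}\sum_\alpha\Delta^+_\alpha
\prod_j\frac{\gamma_j^{\alpha_j+1}}{x_j^{\alpha_j+2}}\,d\lambda,\qquad
e^{-k\delta_y}=\prod_j\Bigl(\frac{t_jx_j}{|z_j+t_j/2|^2}\Bigr)^{s_j}.$$
The function $\delta_y$ has a positive lower bound outside any neighborhood of
$y$. Hence $\I[\Phi_0](o_t)$ is the asymptotic expansion of the integral of
$e^{-k\delta_y}d\mu$ over the whole domain.

Since $u^{-s}=\Gamma(s)^{-1}\int_0^\infty e^{-\xi u}\xi^{s-1}d\xi$ for
$\mathrm{Re}\,u>0$, Plancherel's formula gives
$$\int_\R|z_j+t_j/2|^{-2s_j}\,d(\mathrm{Im}\,z_j)
=\frac{2\pi}{\Gamma(s_j)^2}\int_0^\infty
e^{-\xi_j(x_j+H_j(z',\bar z')+t_j)}\xi_j^{2s_j-2}d\xi_j .$$
The integral over $z'$ is now Gaussian and equals
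$\pi^{n-\ell}/\Delta^+(\xi)$. Moreover $d(\mathrm{Re}\,z_j)=dx_j/2$, and for
large $k$
$$\int_0^\infty x_j^{s_j-\alpha_j-2}e^{-\xi_jx_j}dx_j
=\Gamma(s_j-\alpha_j-1)\,\xi_j^{\alpha_j+1-s_j}.$$
Using
$\prod_j\gamma_j^{\alpha_j+1}\Gamma(s_j-\alpha_j-1)/\Gamma(s_j)=1/p_\alpha(k)$,
we obtain
$$\int e^{-k\delta_y}d\mu=\sum_\alpha\frac1{p_\alpha(k)}\int_{\R_+^\ell}
\theta_\alpha(\xi)\prod_j\frac{t_j^{s_j}\xi_j^{s_j-1}e^{-t_j\xi_j}}{\Gamma(s_j)}
\,d\xi .$$
The last integral is the mean value of $\theta_\alpha$ for independent gamma
variables with shapes $s_j$ and means $-k\eta_j$. The function $\theta_\alpha$
is homogeneous of degree $0$ and takes values in $[0,1]$ on $\R_+^\ell$.
Expanding it about the mean, we find that the integral has the asymptotic
expansion \eqref{T}.
\end{proof}

Let now $(p,q)$ be a non-degenerate crossing of $D$. We choose coordinates
centered at $p$ and $q$ such that $z_j=f_j(z,q)$ and $w_j=f_j(p,w)$ for
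$j\le\ell$. We call such coordinates \emph{adapted}. Put
$$\sigma_\varepsilon z=(\varepsilon^2z_1,\dots,\varepsilon^2z_\ell,\varepsilon z'),$$
and similarly for $w$. Every monomial of $f_j-z_j-w_j$ involves both $z$ and
$w$. Therefore
\begin{equation}\label{limit}
\varepsilon^{-2}f_j(\sigma_\varepsilon z,\sigma_\varepsilon w)\longrightarrow
z_j+w_j+B_j(z',w')\qquad(\varepsilon\to0),
\end{equation}
uniformly on compact sets.

\begin{proposition}\label{hilbert}
Let $\alpha$ be a multi-index with $\Delta_\alpha\ne0$, and put
$n_j=\alpha_j+1$. Then $n_1+\cdots+n_\ell=n$, $P(k)=Vp_\alpha(k)$, and
\begin{equation}\label{volume}
L^n=\frac{n!}{n_1!\cdots n_\ell!}\,a_1^{n_1}\cdots a_\ell^{n_\ell}.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion holds because $|\alpha|=n-\ell$. Near $(p,q)$ the function
$\Phi-\sum_{j\le\ell}a_j\log f_j$ is holomorphic. By \eqref{limit}, after
subtracting constants, $\Phi(\sigma_\varepsilon z,\sigma_\varepsilon w)$
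converges to the model \eqref{model} near each point $o_t$. If
$\Delta(\eta)\ne0$, the mixed Hessians are invertible at $o_t$ for small
$\varepsilon$. Lemma \ref{const} and the invariance of $\I$ then give
$\I[\Phi_0](o_t)=V/P(k)$. By Lemma \ref{siegel},
$$\sum_{\Delta_\beta\ne0}\Bigl(\frac1{p_\beta(k)}-\frac V{P(k)}\Bigr)T_\beta(k)=0$$
for all such $t$.

Suppose that not all the differences in parentheses vanish. Take the lowest
power of $1/k$ occurring in any of them, and let $d_\beta$ be its coefficient in
the $\beta$-th one. Then $\sum d_\beta\Delta_\beta\eta^\beta=0$ for all $\eta$ in
an open set. This is impossible since the $d_\beta$ are not all zero. Hence
$P=Vp_\alpha$. Setting $k=0$ and using Lemma \ref{chi}, we get
$1=V\prod_jn_j!\,a_j^{-n_j}$, which is \eqref{volume}.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a product of Fubini--Study metrics, the $D_j$ are the pull-backs of the
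incidence hypersurfaces of the factors. Thus (a) implies (b). The next lemma
shows that (b) implies (c).

\begin{lemma}\label{exist}
Under condition {\rm(b)}, $D$ has a non-degenerate crossing.
\end{lemma}

\begin{proof}
Let $O\subset\bX$ be the open set in (b). At every point of $D$ over $O$, the
covectors $\p_zf_j$ of the components through that point are independent. By the
symmetry of $D$, the same holds for the $\p_wf_j$ over the conjugate open set
$O'\subset X$.

Choose a non-empty Zariski open set $X^\circ\subset O'$ with algebraic \'etale
coordinates $z$ and a frame of $L^m$, and choose a rational frame of
$\overline L^m$. Then $F$ is a rational function. The rational map
$$X^\circ\times\bX\dashrightarrow X^\circ\times\C^n,\qquad
(z,w)\mapsto(z,\zeta),\quad\zeta=\p_z\Phi(z,w),$$
is dominant and generically finite, because $\p_z\p_w\Phi$ is invertible on the
diagonal. Write $\zeta=s^{-1}(1,\xi_2,\dots,\xi_n)$. Normalize
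$X^\circ\times\PP^n$ in the function field of $X\times\bX$. This shows that near
a general point of the divisor $s=0$ the map has an inverse branch
$$w=w(z,\xi,s^{1/e})\in\bX,$$
for some integer $e\ge1$, which is holomorphic in $(z,\xi,s^{1/e})$ up to $s=0$.

Given finitely many non-zero rational functions $u$ on $X\times\bX$, we may
choose the point so that each of them is $s^{\kappa(u)}$ times a unit along the
branch. In the coordinates $(z,\zeta)$ we then have, as $s\to0$,
\begin{equation}\label{orders}
\frac{\p\log u}{\p z_i}=O(1),\qquad\frac{\p\log u}{\p\zeta_i}=O(s),\qquad
\sum_i\zeta_i\frac{\p\log u}{\p\zeta_i}\to-\kappa(u).
\end{equation}
We include $F$ among these functions.

We claim that $\kappa(u)=0$ if $u$ depends only on $w$. In the coordinates
$(z,\zeta)$, differentiation in $z_i$ at fixed $w$ is
$\p/\p z_i+\sum_lQ_{il}\,\p/\p\zeta_l$. Here $Q$ is the Hessian of
$\Phi(\cdot,w)$, a symmetric matrix. Hence
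$$\frac{\p\log u}{\p z_i}+\sum_lQ_{il}\frac{\p\log u}{\p\zeta_l}=0,\qquad
\frac{\p\Phi}{\p z_i}+\sum_lQ_{il}\frac{\p\Phi}{\p\zeta_l}=\zeta_i .$$
Eliminating $Q$ by its symmetry, we get
$$\sum_i\zeta_i\frac{\p\log u}{\p\zeta_i}
=\sum_i\Bigl(\frac{\p\Phi}{\p z_i}\frac{\p\log u}{\p\zeta_i}
-\frac{\p\log u}{\p z_i}\frac{\p\Phi}{\p\zeta_i}\Bigr).$$
By \eqref{orders} the right side is $O(s)$, and the claim follows.

Take a very ample line bundle on $\bX$ with a non-zero section $g$ vanishing on
$\bX\setminus O$, and a basis $\{g_i\}$ of its sections. Applying the claim to
the functions $g/g_i$, we see that the limit point $q=w(z,\xi,0)$ lies in $O$.

Fix $z=p$ and let $\xi$ range over an open set. Since $\zeta\to\infty$ as
$s\to0$, the point $(p,q)$ lies on $D$. Near it,
$$\zeta=\sum_j\frac{a_j}{f_j}\,\p_zf_j+O(1),$$
the sum being over the components through $(p,q)$. The $\p_zf_j$ are independent
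because $q\in O$. Therefore the direction $(1,\xi_2,\dots,\xi_n)$ lies in the
span of the $\p_zf_j(p,q)$. Thus these spans, for $q\in O$ with $(p,q)\in D$,
cover an open subset of $T_p^*X$.

Since $p\in O'$, the points $q\in O$ such that $(p,q)$ lies on exactly a given
set of $\ell$ components form a submanifold $\Sigma$ of dimension $n-\ell$, if
there are any. By Sard's theorem, one of the locally defined maps
$$\Sigma\times\C^\ell\to T_p^*X,\qquad(q,\eta)\mapsto\sum_j\eta_j\,\p_zf_j(p,q),$$
has invertible differential at some point $(q,\eta)$. In coordinates adapted to
$(p,q)$ we have $\Sigma=\{w_1=\cdots=w_\ell=0\}$, and the map is
$$(w',\eta)\mapsto\Bigl(\eta+O(|w'|),\ \sum_j\eta_jB_j(\cdot,w')+O(|w'|^2)\Bigr).$$
Its Jacobian at $w'=0$ is $\pm\Delta(\eta)$. Hence $(p,q)$ is a non-degenerate
crossing.
\end{proof}

It remains to show that (c) implies (a). Let $(p,q)$ be a non-degenerate
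crossing, lying on $D_1,\dots,D_\ell$. Choose $\alpha$ and $n_j$ as in
Proposition \ref{hilbert}, and put
$$\mathbf n=(n_1,\dots,n_\ell,0,\dots,0)\in\mathbb Z^r .$$

Since $D_j$ misses the diagonal, it contains no set $X\times\{q'\}$ and it maps
onto $\bX$. So $D_{j,q'}$ is a non-zero effective divisor for every $q'$. Its
class $L_j\in H^2(X,\mathbb Z)$ is independent of $q'$, and
$c_1(L)=\sum_{j=1}^ra_jL_j$. No point $x$ lies on all the $D_{j,q'}$, as
$x\notin D_{j,\bar x}$. Consequently general members of these families intersect
properly. Each monomial $L^J=L_1^{J_1}\cdots L_r^{J_r}$ is thus represented by an
effective cycle, and $L^J\ge0$ when $|J|=n$.

We first show that $L^{\mathbf n}\ge1$. The coefficient $\Delta_\alpha$ is a sum
of determinants having $\alpha_j$ columns taken from $B_j$. One of them is
non-zero, so there are vectors $v_{j,i}\in\C^{n-\ell}$, $1\le i\le\alpha_j$, such
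that the $n-\ell$ linear forms $B_j(\cdot,v_{j,i})$ are independent. Put
$v_{j,0}=0$. The $n$ linear equations
$$z_j+B_j(z',v_{j,i})=0\qquad(1\le j\le\ell,\ 0\le i\le\alpha_j)$$
are then independent. By \eqref{limit}, for small $\varepsilon$ the $n$ divisors
$D_{j,q_{j,i}}$, where $q_{j,i}=\sigma_\varepsilon(0,v_{j,i})$, have a
transversal point of intersection. It persists when the $q_{j,i}$ are moved
slightly into general position. Hence $L^{\mathbf n}\ge1$.

Now we compare with \eqref{volume}:
$$L^n=\sum_{|J|=n}\frac{n!}{J!}\,a^JL^J\ \ge\ \frac{n!}{\mathbf n!}\,a^{\mathbf n}=L^n .$$
It follows that
\begin{equation}\label{numbers}
L^{\mathbf n}=1,\qquad L^J=0\quad(|J|=n,\ J\ne\mathbf n).
\end{equation}
Suppose that $|J|\le n$ and that $J_j>\mathbf n_j$ for some $j$. By
\eqref{numbers} the effective cycle representing $L^J$ has degree zero with
respect to the ample bundle $L$, so it is empty. In particular $r=\ell$.

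Next we show that the line bundle $\OO(D_{i,q'})$ is independent of $q'$. Let
$C_j$ be a curve cut out by general members and representing the monomial
obtained from $L^{\mathbf n}$ by removing one factor $L_j$. For $i\ne j$, a
general $D_{i,q'}$ is disjoint from $C_j$, so $\OO(D_{i,q'})$ is trivial on
$C_j$. As $\sum_ima_iD_{i,q'}$ belongs to $|L^m|$, the restriction of
$\OO(ma_jD_{j,q'})$ to $C_j$ is also independent of the general point $q'$.
Multiplication by $ma_j$ has finite fibers on the Picard variety of a smooth
curve, and $\bX$ is connected. Hence for every $i$ the morphism
$$\bX\to\Pic(X)\to\prod_C\Pic(C),\qquad q'\mapsto\OO(D_{i,q'})|_C,$$
is constant, where $C$ runs over the normalizations of the components of
$C_1,\dots,C_\ell$.

The class $c_1(L)^{n-1}$ is a positive combination of the classes $[C_j]$. So a
holomorphic $1$-form $\phi$ vanishing on all the curves $C$ satisfies
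$\int_X\sqrt{-1}\,\phi\wedge\bar\phi\wedge\omega^{n-1}=0$ and is zero. This means
that $\Pic^0(X)\to\prod_C\Pic^0(C)$ has finite kernel. Therefore
$q'\mapsto\OO(D_{i,q'})$ is constant.

By the seesaw principle, $\OO(D_j)=\mathcal L_j\boxtimes\overline{\mathcal M}_j$
for line bundles $\mathcal L_j$ and $\mathcal M_j$ on $X$. Let
$$F_j\in H^0(X,\mathcal L_j)\otimes\overline{H^0(X,\mathcal M_j)}$$
define $D_j$. Since $F_j$ has no zero on the diagonal, $\mathcal L_j$ is
generated by its sections and $c_1(\mathcal M_j)=c_1(\mathcal L_j)=L_j$. Let
$X_j$ be the image of $X$ under $|\mathcal L_j|$. By \eqref{numbers},
$\dim X_j\le n_j$. The map
$$\Pi:X\to X_1\times\cdots\times X_\ell$$
is finite because $\sum a_jL_j$ is ample. Hence $\dim X_j=n_j$, the map $\Pi$ is
surjective, and
$$1=L^{\mathbf n}=\deg\Pi\cdot\prod_j\deg X_j .$$
Thus $X_j=\PP^{n_j}$. Being finite and birational onto a manifold, $\Pi$ is an
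isomorphism.

Finally $\mathcal M_j=\mathcal L_j=\mathrm{pr}_j^*\OO(1)$, so $F_j$ is a
sesquilinear form in the homogeneous coordinates of $\PP^{n_j}$. The involution
$(x,\bar y)\mapsto(y,\bar x)$ preserves $D$. It preserves each $D_j$, since
different $D_j$ come from different factors. So $F_j$ is a constant multiple of a
Hermitian form, and this form is definite because it has no zero on the diagonal.
As $F$ is a constant multiple of $\prod_jF_j^{ma_j}$, we obtain
$$\omega=\sum_{j=1}^\ell a_j\,\mathrm{pr}_j^*\FS$$
in suitable homogeneous coordinates. This proves (a), with $\ell$ factors, and
finishes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $F_\pi$ and $F_\psi$ be the pull-backs to $X\times\bX$ of the standard
Hermitian forms on $\C^{n+1}$ and $\C^{N+1}$. The meromorphic tensors
$$\p_z\p_w\Phi\qquad\text{and}\qquad\p_z\p_w(a\log F_\pi+b\log F_\psi)$$
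agree on the diagonal, and hence everywhere. The divisor of $F_\pi$ misses the
diagonal, so none of its components is pulled back from a factor. The second
tensor therefore has a double pole along each of them. It follows that they are
all components of $D$.

Choose one of them which maps onto the incidence hypersurface of
$\PP^n\times\overline{\PP^n}$. A general point $(p,q)$ of it lies on no other
component of $D$, and $\pi$ is a local biholomorphism at $p$ and at $\bar q$. In
suitable affine coordinates the incidence hypersurface is
$z_1+w_1+\sum_{i\ge2}z_iw_i=0$. Thus $(p,q)$ is a non-degenerate crossing with
$\ell=1$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
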